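\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\iL}{\mathsf{L}}
\newcommand{\iR}{\mathsf{R}}
\newcommand{\iD}{\mathsf{D}}
\newcommand{\iS}{\mathsf{S}}
\newcommand{\iO}{\mathsf{O}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\add}{\mathtt{add}}
\newcommand{\keep}{\mathtt{keep}}
\newcommand{\game}{\mathcal{G}}

\title{Iterated Admissibility in Win/Draw/Lose Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{iterated admissibility}, the repeated elimination of weakly dominated strategies, in turn-based games on finite graphs. When players either win or lose, the elimination is known to stop after finitely many rounds, and its outcomes can be computed. We prove that both properties fail once a draw is possible, already with two players and terminal payoffs. Deciding whether the elimination stops is $\Sigma^0_1$-complete, deciding whether a given memoryless strategy survives is $\Pi^0_1$-complete, and model checking under admissibility is undecidable. Undecidability follows for mean-payoff games and for stochastic reachability games. The proof reduces dominance to a local test, and then stores the counters of a machine in the numbers of rounds that separate eliminations.
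\end{abstract}

\section{Introduction}

In a non zero-sum game played on a graph, a strategy is \emph{dominated} if another one never does worse and sometimes does better. It is \emph{admissible} otherwise. A player who expects his opponent to discard dominated strategies may find that more of his own have become dominated, and so on. The strategies that survive all rounds of this reasoning are \emph{iteratively admissible}~\cite{BFK08}.

For $\omega$-regular win/lose objectives, this solution concept is well understood. Berwanger~\cite{Ber07} proved that the elimination stops after finitely many rounds and leaves a non-empty regular set of strategies. Brenguier, Raskin and Sassolas~\cite{BRS14} proved that model checking the resulting outcomes is PSPACE-complete, and named quantitative objectives among the settings to be studied next. For those objectives, the \emph{first} round has since been characterised and shown to be algorithmically tractable~\cite{BPRS16}. As far as we know, it has remained open whether the full iteration terminates, and whether its result can be computed. We answer both questions negatively.

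Figure~\ref{fig:run} shows what a third payoff changes, and serves as our running example. Let $\sigma_0$ and $\sigma_3$ be the strategies of player~$1$ that take the draw at $v_0$ and at $v_3$ respectively. They are incomparable as long as player~$2$ may use both of his exits. If the exit at $v_2$ is eliminated first, then $\sigma_3$ risks a loss for nothing, and $\sigma_0$ dominates it. If both exits are eliminated in the same round, then $\sigma_0$ and $\sigma_3$ become equivalent. Thus, an elimination can cause another one \emph{further along the play}, and whether it does depends on \emph{the round in which it occurs}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,x=2cm]
\node[draw,circle] (a) at (0,0) {$v_0$};
\node[draw,minimum size=7mm] (b) at (1,0) {$v_1$};
\node[draw,minimum size=7mm] (c) at (2,0) {$v_2$};
\node[draw,circle] (d) at (3,0) {$v_3$};
\node[draw,minimum size=7mm] (e) at (4,0) {$v_4$};
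\node (a1) at (0,-1.2) {$0$};
\node (b1) at (1,-1.2) {$-1$};
\node (c1) at (2,-1.2) {$1$};
\node (d1) at (3,-1.2) {$0$};
\node (e1) at (4,-1.2) {$-1$};
\node (e2) at (4.8,0) {$1$};
\path (a) edge (b) (b) edge (c) (c) edge (d) (d) edge (e) (e) edge (e2)
      (a) edge (a1) (b) edge (b1) (c) edge (c1) (d) edge (d1) (e) edge (e1);
\end{tikzpicture}
\caption{Player~$1$ owns the circles. Only his payoffs are shown.}
\label{fig:run}
\end{figure}

\subparagraph*{Technical contributions}
Our main result is Theorem~\ref{thm:main}. For two-player games with terminal payoffs in $\{-1,0,1\}$, it is undecidable whether the elimination stops, whether a given memoryless strategy survives it, and whether a given vertex can be visited when surviving strategies are played. Neither number can be lowered: with one player the elimination stops after one round, and with two payoffs the results of~\cite{Ber07,BRS14} apply. Corollary~\ref{cor:ext} extends undecidability to the usual quantitative measures, to stochastic games, and to domination by mixed strategies.

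Our local test for dominance is related to an idea of Basset, Geeraerts, Raskin and Sankur~\cite{BGRS17}. For concurrent win/lose games, they split admissibility into a \emph{local} comparison between moves and a \emph{global} condition on cooperation, and they show that the local part suffices for safety objectives. They use this to obtain algorithms, whereas we use our test for a lower bound. First, we build games with three payoffs in which every comparison is settled within a bounded distance, so that each round of elimination is a local rewriting of the game tree (Lemma~\ref{lem:timing}). Second, we program this rewriting. The difficulty is that two players with three payoffs can pass very little information along the play in one round. We overcome it by spreading the information over many rounds, as a train of pulses that the players relay to each other.

\subparagraph*{Related works}
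The closest works are~\cite{Ber07,BRS14,BPRS16}. Our local test (Lemma~\ref{lem:local}) is a variant of the characterisations in~\cite{BGRS17,BPRS16}. The observation that, with more than two payoffs, admissibility depends on options declined in the past is due to~\cite{BPRS16}. Basset et al.~\cite{BJPRV18} study three-payoff games in which a dominated strategy need not be dominated by an admissible one. None of \cite{BGRS17,BPRS16,BJPRV18} analyses the iteration.

Finite \emph{zero-sum} win/draw/lose games are solved by two rounds of elimination~\cite{Ewe02}. Apt and Simon~\cite{AS23} study transfinite elimination on well-founded trees, which are not given by finite graphs. For the complexity of elimination in finite matrix games, see~\cite{Pau16}. Representing numbers by delays is the principle of race logic~\cite{Smi20}. It also underlies the simulation of counter machines by freezing cellular automata~\cite{OT19}, whose cells, like our edges, change only boundedly often. We borrow this principle, but no result, from those works.

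\section{Preliminaries}

\subparagraph*{Games and strategies}
A \emph{game} $\game$ is a finite directed graph with an initial vertex. Each vertex with successors belongs to player~$1$ or player~$2$. Each other vertex is \emph{terminal} and carries a payoff in $\{-1,0,1\}$ for each player. We write $\bar p$ for the opponent of $p$. A \emph{history} is a finite path from the initial vertex, and a \emph{play} is a maximal one. The payoff $u_p$ of a finite play is that of its last vertex, and infinite plays pay $-1$ to both players. Histories form a tree, and from now on \emph{edge} means an edge of this tree.

A \emph{strategy} $\sigma$ of $p$ selects an outgoing edge at each history that ends in a vertex of $p$. It is \emph{memoryless} if its choice depends only on that vertex. A history or play is \emph{consistent} with $\sigma$ if all moves of $p$ along it are selected by $\sigma$. We say that $\sigma$ \emph{uses} an edge if it selects this edge at a history consistent with $\sigma$. A pair of strategies $(\sigma,\tau)$ yields one play, whose payoff we denote by $u_p(\sigma,\tau)$. The strategy $\sigma\langle h\leftarrow\sigma'\rangle$ agrees with $\sigma'$ on $h$ and its extensions, and with $\sigma$ elsewhere.

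\subparagraph*{Iterated admissibility}
Let $\Gamma=\Gamma_1\times\Gamma_2$ be a product of sets of strategies. A strategy $\sigma\in\Gamma_p$ is \emph{dominated in $\Gamma$} if some $\sigma'\in\Gamma_p$ satisfies $u_p(\sigma',\tau)\geq u_p(\sigma,\tau)$ for all $\tau\in\Gamma_{\bar p}$, strictly for at least one $\tau$. Let $\Gamma^0_p$ contain all strategies of $p$, and let $\Gamma^{t+1}_p$ contain those of $\Gamma^t_p$ that are not dominated in $\Gamma^t$. We call the step from $\Gamma^t$ to $\Gamma^{t+1}$ \emph{round $t$}. The iteratively admissible profiles are those of $\Gamma^\omega=\bigcap_t\Gamma^t$.

\subparagraph*{Classical results}
We use three of them. Reachability games on trees are determined~\cite{GS53}. The set of two-counter machines that halt from zero counters is $\Sigma^0_1$-complete~\cite{Min67}. Given a finite labelled graph and a monadic second-order (MSO) sentence, one can decide whether the unfolding of the graph satisfies the sentence~\cite{Rab69}.

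\section{Local admissibility}

In the games that we build, each round has the effect of deleting edges. This section explains how to recognise dominated strategies after such deletions.

\subparagraph*{Prunings and ranges}
A \emph{pruning} is a set $C$ of edges such that every non-terminal history has an outgoing edge outside $C$. Let $\game_C$ be the tree of histories that take no edge of $C$, and let $\Gamma_p(C)$ be the set of strategies of $p$ that use no edge of $C$. The plays of the profiles in $\Gamma(C)$ are exactly the plays of $\game_C$.

Let $\sigma\in\Gamma_p(C)$, and let $h\in\game_C$ be consistent with $\sigma$. The \emph{range} $\rng(\sigma,h)$ is the least interval containing $u_p(\rho)$ for all plays $\rho$ of $\game_C$ that extend $h$ and are consistent with $\sigma$. For two intervals, we write
\[
I\prec J\quad\text{iff}\quad \max I\leq\min J\ \text{ and }\ \min I<\max J.
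\]
If $p$ moves at $h$, we say that $\sigma$ is \emph{beaten at $h$} when some $\sigma'\in\Gamma_p(C)$, consistent with $h$, satisfies $\sigma'(h)\neq\sigma(h)$ and $\rng(\sigma,h)\prec\rng(\sigma',h)$.

\begin{lemma}\label{lem:local}
A strategy of $\Gamma_p(C)$ is dominated in $\Gamma(C)$ iff it is beaten at some history.
\end{lemma}
\begin{proof}
Two plays of $\game_C$ that separate at a move of $p$ are consistent with a common strategy of $\Gamma_{\bar p}(C)$: follow both plays, and avoid $C$ elsewhere. Hence, if $\sigma$ and $\sigma'$ are consistent with $h$ and differ at $h$, then a single opponent can lead to $h$ and realise any chosen endpoint of each of their ranges.

If $\sigma'$ beats $\sigma$ at $h$, then $\sigma\langle h\leftarrow\sigma'\rangle$ belongs to $\Gamma_p(C)$ and never does worse than $\sigma$. It does better against the opponent realising $\min\rng(\sigma,h)$ and $\max\rng(\sigma',h)$.

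Conversely, let $\sigma'$ dominate $\sigma$, and do better against $\tau$. Let $h$ be the last history common to their plays against $\tau$. Then $\sigma(h)\neq\sigma'(h)$ and $\min\rng(\sigma,h)<\max\rng(\sigma',h)$. The opponent realising $\max\rng(\sigma,h)$ and $\min\rng(\sigma',h)$ gives the other inequality.
\end{proof}

Only five ranges will matter, which we call \emph{lost}, \emph{risky}, \emph{drawn}, \emph{safe} and \emph{open}:
\[
\iL=\{-1\},\qquad \iR=[-1,0],\qquad \iD=\{0\},\qquad \iS=[0,1],\qquad \iO=[-1,1].
\]
The range $\iL$ is below the four others, and the only further relations are $\iR\prec\iD$, $\iR\prec\iS$ and $\iD\prec\iS$. In particular, among these ranges, one that contains $1$ is never beaten.

\begin{example}\label{ex:ranges}
In Figure~\ref{fig:run}, the range of $\sigma_0$ at $v_0$ is $\iD$. That of $\sigma_3$ is $\iO$ at first, $\iR$ if only the exit at $v_2$ is deleted, and $\iD$ if the exits at $v_1$ and $v_2$ are both deleted. So $\sigma_0$ beats $\sigma_3$ in the second situation only.
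\end{example}

\subparagraph*{Mixed strategies}
The textbook definition of admissibility allows the dominating strategy to be \emph{mixed}, i.e., a Borel probability measure on $\Gamma_p$, evaluated by its expected payoff. On prunings, this makes no difference. The next lemma is needed only for Corollary~\ref{cor:ext}.

\begin{lemma}\label{lem:mixed}
If $\sigma\in\Gamma_p(C)$ is not dominated in $\Gamma(C)$, then no mixed strategy over $\Gamma_p(C)$ dominates it.
\end{lemma}
\begin{proof}
Let $\val(h)$ be the largest payoff that $p$ can force from $h$ in $\game_C$. Moves of $p$ never increase it, and moves of $\bar p$ never decrease it. By determinacy, $\bar p$ can \emph{punish} from $h$, i.e., hold $p$ to at most $\val(h)$. Call a history $h$ consistent with $\sigma$ \emph{settled} if $\max\rng(\sigma,h)\leq\val(h)$. In that case, $\sigma$ and every $\sigma'$ that forces $\val(h)$ from $h$ have range $\{\val(h)\}$ at $h$, since otherwise $\sigma\langle h\leftarrow\sigma'\rangle$ dominates $\sigma$. Let $\mu$ be a mixed strategy that never does worse than $\sigma$.

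\noindent\textbf{Before a settled history:}
Let $h$ be a history of $p$, consistent with $\sigma$, such that neither $h$ nor any of its prefixes is settled. We show by induction on its length that $\mu$-almost all strategies agree with $\sigma$ at $h$. Let $\rho$ be a play realising $M=\max\rng(\sigma,h)>\val(h)$. From $h$ on, every history of $\rho$ has value at most $M$, whether it is settled or not. Let $\tau$ follow $\rho$, and punish if $p$ leaves it. Against $\tau$, almost all strategies reach $h$ and get at most $M$, and those that leave $\rho$ at $h$ get less. As $\sigma$ gets $M$, the latter form a null set.

\noindent\textbf{After a settled history:}
Let $h$ be a minimal settled history, and $M=\val(h)$. Almost all strategies are consistent with $h$. Suppose that a terminal history $z$ extending $h$, with payoff above $M$, is consistent with a set of strategies of positive measure. Let $g$ be the first history between $h$ and $z$ with $\val(g)\neq M$.

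If $\val(g)>M$, let $p$ follow the path to $g$, and play optimally from $g$ or as soon as $\bar p$ leaves this path. This forces $M$ from $h$ with a range other than $\{M\}$, which is impossible. If $\val(g)<M$, let $\bar p$ follow the path to $g$, and punish from $g$ or as soon as $p$ leaves it. Then $\mu$ gets less than $M$ while $\sigma$ gets $M$, which is also impossible.

So, against any opponent, $\mu$ almost surely either produces the same play as $\sigma$, or reaches the same minimal settled history and gets no more than $\sigma$. Hence $\mu$ never does better.
\end{proof}

\section{Computing with eliminations}

In this section, we build trees on which the elimination executes a sequence of instructions. Each tree consists of an infinite path, the \emph{spine}, to which finite gadgets are attached.

\subparagraph*{Leaves}
We write $p[X\mid Y]$ for a vertex of $p$ with an \emph{exit} edge to $X$ and a \emph{pass} edge to $Y$. For two of our five intervals, the \emph{leaf} $\langle I,J\rangle_p$ is the following game. Player $p$ picks an endpoint of $J$, which is paid to $\bar p$. Then $\bar p$ picks an endpoint of $I$, which is paid to $p$. On entering the leaf, every strategy of $p$ has range $I$ and every strategy of $\bar p$ has range $J$. No strategy is beaten inside a leaf, since all choices give the same range to the player who makes them.

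\subparagraph*{Fuses}
For $J\in\{\iR,\iS,\iO\}$, the \emph{fuses} of type $J$ owned by $p$ are
\[
F^p_1(J)=\langle\iD,J\rangle_p,\qquad
F^p_{k+1}(J)=\bar p\Big[\,\langle\iD,J\rangle_p\ \Big|\ p\big[\,F^p_k(J)\mid\langle\iO,\iL\rangle_p\,\big]\Big].
\]
The index is the \emph{order} of the fuse. The fuses nested in a fuse also count as fuses. A fuse is \emph{armed} if it has order $1$ or the pass edge of its root has been deleted, so that it is just the leaf $\langle\iD,J\rangle_p$. It \emph{burns} when the edge entering it is deleted. We also let $F^p_0(\iO)=\langle\iL,\iO\rangle_p$, which will burn in round $0$ and is never called armed.

Intuitively, once $F^p_k$ has burnt, passing at the root of $F^p_{k+1}$ is a sure loss for $\bar p$. He stops doing so, which arms $F^p_{k+1}$. A fuse thus counts the occasions on which a draw is not good enough for its owner.

\subparagraph*{Emitters}
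For $k\geq0$ and $d\geq1$, the \emph{emitter} owned by $p$ is
\[
E^p(k,d)=\bar p\Big[\,\langle\iD,\iS\rangle_p\ \Big|\ p\big[\,F^p_k(\iO)\ \big|\ \bar p[\,F^{\bar p}_d(\iO)\mid F^{\bar p}_{d+1}(\iS)\,]\,\big]\Big].
\]
We call its three displayed vertices $\alpha$, $\beta$ and $\gamma$, from the outside in. The fuse at $\beta$ is the \emph{trigger}, and the fuses at $\gamma$ are the first and second \emph{timers}. The emitter is \emph{spent} if the pass edge of $\alpha$ has been deleted. It is \emph{firing} if its first timer has burnt and it is not spent. We will see that it fires for two rounds, at a fixed delay after its trigger burns, and that it then offers $p$ the range $\iS$.

\subparagraph*{Blocks}
The spine is a sequence of \emph{blocks}, numbered from $0$ and owned alternately by players $1$ and $2$. Block $n$, owned by $p$, is specified by a finite set $\mathcal E_n$ of pairs $(k,d)$ and a finite set $K_n$ of positive integers. It consists of the following vertices, each passing to the next one:
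\begin{enumerate}[(1)]
\item the \emph{shield}, a vertex of $p$ with exit $\langle\iO,\iO\rangle_p$;
\item for each $(k,d)\in\mathcal E_n$, a vertex of $p$ with exit $E^p(k,d)$;
\item for each $i\in K_n$, in \emph{decreasing} order, three vertices:
\begin{itemize}
\item a vertex of $\bar p$ with exit $\langle\iD,\iD\rangle_p$, called \emph{anchor} $i$;
\item a vertex of $p$ with exit $F^p_{2i}(\iR)$, called \emph{tail} $i$;
\item a vertex of $p$ with exit $F^p_{2i-1}(\iO)$, called \emph{gate} $i$.
\end{itemize}
\end{enumerate}
An anchor, tail or gate is \emph{present} as long as its exit edge has not been deleted. For $\bar p$, these three vertices play the roles of $v_0$, $v_1$ and $v_2$ in Example~\ref{ex:ranges}. While the gate has burnt and the tail has not, they make draws unacceptable to him in the next block.

Accordingly, we say that round $t$ is \emph{hot} for block $n$ if one of the following holds:
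\begin{align}
&n\geq1\ \text{ and }\ t^{n-1}_{2i-1}<t\leq t^{n-1}_{2i}&&\text{for some } i\in K_{n-1},\tag{H1}\\
&t-t^n_k\in\{2d,\,2d+1\}&&\text{for some }(k,d)\in\mathcal E_n.\tag{H2}
\end{align}
Here $t^n_0=0$, the number $t^n_1$ is the first hot round, and for $k\geq1$, $t^n_{k+1}$ is the first hot round that is at least $t^n_k+2$. These numbers are $\infty$ when there is no such round. Since (H2) refers only to values $t^n_k\leq t-2$, this recursion has a unique solution.

The next lemma describes the whole elimination. An edge is \emph{deleted in round $t$} if it lies in $C_{t+1}\setminus C_t$.

\begin{lemma}\label{lem:timing}
There are prunings $\emptyset=C_0\subseteq C_1\subseteq\cdots$ with $\Gamma^t=\Gamma(C_t)$ for all $t$. Each edge deleted in round $t$ belongs to $\game_{C_t}$, and the deletions in block $n$ are as follows.
\begin{enumerate}[(i)]
\item Each fuse of order $k$ outside the timers burns in round $t^n_k$.
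\item In the timers of an emitter $E^p(k,d)$, each fuse of order $j$ burns in round $t^n_k+2j-1$. For the second timer itself, the pass edge of $\alpha$ is deleted instead.
\item A fuse of order $k\geq2$ loses the pass edge of its root one round after its inner fuse of order $k-1$ burns.
\item The only other deleted edges are exits to spent emitters, and exits of anchors whose tail has burnt in an earlier round.
\end{enumerate}
\end{lemma}

Note that these rules never delete an edge inside a leaf, a pass edge on the spine, at $\beta$, at $\gamma$ or at a vertex of a fuse's owner, or an exit edge at $\alpha$ or at the root of a fuse. We call all these edges \emph{permanent}. Every non-terminal vertex has one, so the rules do define prunings.

\begin{proof}
Assume that the statement describes the rounds before $t$, and work in $\game_{C_t}$. By Lemma~\ref{lem:local}, we must determine which strategies are beaten. A strategy that never leaves the spine meets the opponent's shields, so its range on the spine is $\iO$. All ranges outside the leaves are therefore hulls of leaf intervals, hence among our five intervals.

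\medskip\noindent\textbf{Step 1: sure losses.}
Call a strategy \emph{careless} if, in $\game_{C_t}$, it passes at the root of a fuse whose inner fuse has burnt, or enters a trigger of order $0$. Its range there is $\iL$. The other edge offers the type of the fuse in the first case, and $\iO$ in the second, so the strategy is beaten. This gives~(iii), and~(i) for $k=0$. All other strategies are \emph{careful}. It remains to find the careful strategies that are beaten, by careful or careless ones.

\medskip\noindent\textbf{Step 2: inside a fuse.}
Consider a fuse of positive order and type $J$, owned by $p$. By induction on the order, the ranges at its root are as follows.
\begin{itemize}
\item A strategy of $p$ has range $\iD$ if it enters an armed fuse (this one or a nested one), and $\iO$ otherwise.
\item If $J\in\{\iR,\iO\}$, every strategy of $\bar p$ has range $J$ or $\iL$, and the careful ones have range $J$.
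\item If $J=\iS$, the careful strategies of $\bar p$ have range $\iS$ or $\iO$, and $\iS$ is attained.
\end{itemize}
At the vertices of $p$ in the fuse, all ranges are $\iD$ or $\iO$. At the vertices of $\bar p$, a careful range either contains $1$, or is $\iR$ and is compared with $\iR$ or $\iL$. So no careful strategy is beaten inside a fuse.

\medskip\noindent\textbf{Step 3: inside an emitter $E^p(k,d)$ of block $n$.}
Consider $\bar p$ first. At $\gamma$, all his ranges are $\iD$ or $\iO$, so nothing is beaten. At $\alpha$, exiting has range $\iS$. A careful strategy that passes at $\alpha$ has range $\iO$ until the trigger has burnt. Afterwards, it has the same range as at $\gamma$. So it is beaten iff the trigger has burnt and it enters an armed fuse of a timer.

The trigger is absent from round $t^n_k+1$ on. Thus the fuses of order $1$ in the timers burn in that round and, by Step~1, each further order burns two rounds after the previous one. When the second timer is armed, the first has burnt, so entering the second timer is the same as passing at $\alpha$. This gives~(ii). In particular, the emitter fires exactly in rounds $t^n_k+2d$ and $t^n_k+2d+1$.

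Now consider $p$. A careful strategy that passes at $\beta$ has $1$ in its range, and is not beaten. One that exits has range $\iD$ or $\iO$, and could only be beaten by $\iS$. But every range obtained by passing contains $-1$ until the first timer has burnt, and by then the trigger has burnt too. So no careful strategy of $p$ is beaten inside the emitter.

We record two facts about the ranges of $p$ at $\alpha$. The range $\iS$ is available iff the emitter is firing. A careful range without $1$ equals $\iD$, and it occurs iff the emitter is spent or the strategy enters an armed fuse of the trigger.

\medskip\noindent\textbf{Step 4: on the spine.}
Let $p$ own block $n$. Its \emph{zone} is the part of the spine strictly between the shields of blocks $n-1$ and $n+1$ (for $n=0$, it is block $0$). Each spine vertex of $p$ lies in one such zone, as an anchor of block $n-1$ or as a vertex of block $n$. In this step, gates and tails are always those of block $n-1$. Between two vertices of $p$ in the zone, the only vertices of $\bar p$ are gates, tails, and anchors of block $n$. The latter give $p$ the range $\iD$.

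Let $\sigma$ be a careful strategy of $p$, and let $h$ be a vertex of $p$ in the zone, consistent with $\sigma$. If $\sigma$ reaches the shield of block $n+1$, its range at $h$ is $\iO$. Otherwise, it exits at a vertex $e$ of the zone. If its range at $e$ contains $1$, it is not beaten at $h$. In the remaining case, Steps~2 and~3 show that its range at $e$ is $\iD$, and that it enters a \emph{draw option}: the leaf of an anchor, an armed fuse or a spent emitter. By Step~2,
\[
\rng(\sigma,h)=
\begin{cases}
\iO&\text{if a gate is present between $h$ and $e$,}\\
\iR&\text{if a tail, but no gate, is present between $h$ and $e$,}\\
\iD&\text{otherwise.}
\end{cases}
\]

If this range is $\iR$, then $h$ is an anchor before $e$. The alternative at $h$ is to exit, with range $\iD$, and it beats $\sigma$ provided the anchor is present.

If the range is $\iD$, only $\iS$ can beat it. Present gates and tails, and the next shield, put $-1$ in the range of every strategy that meets them. So a strategy with range $\iS$ at $h$ must exit into a firing emitter of block $n$ without meeting any of them. Conversely, suppose that an emitter of block $n$ is firing, and that no gate or tail is present after $e$. This emitter is not at $e$, since it contains no draw option of $p$. At whichever of the two vertices comes first, $\sigma$ has range $\iD$ and the other edge offers $\iS$.

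Hence $\sigma$ is beaten in the zone iff it enters a draw option from a vertex $e$ such that:
\begin{enumerate}[(a)]
\item an emitter of block $n$ is firing, and no gate or tail is present after $e$; or
\item for some present anchor before $e$, a tail but no gate is present between that anchor and $e$.
\end{enumerate}
These conditions do not depend on the other choices of $\sigma$. So we delete exactly the edges that enter such draw options. It remains to identify them.

\emph{Let $e$ be anchor $i$ of block $n-1$, and let tail $i$ be present.} Then (a) fails, because this tail comes after $e$. If there is an earlier anchor in the zone, the vertex just before $e$ is a gate $i'>i$. It is present, since $t^{n-1}_{2i'-1}\geq t^{n-1}_{2i}\geq t$. So (b) fails too. An anchor is therefore deleted only after its tail has burnt, as~(iv) requires.

\emph{Let $e$ be in block $n$.} By Step~3, (a) is equivalent to (H2). If (b) holds, take a present tail $i$ after the anchor in question. Gate $i$ has burnt, so (H1) holds. Conversely, let (H1) hold for $i$. Then tail $i$ is present, and so is anchor $i$ by~(iv). The gates after this anchor have indices $j\leq i$, and have burnt since $t^{n-1}_{2j-1}\leq t^{n-1}_{2i-1}<t$. So (b) holds.

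Thus the draw options of $p$ in block $n$ are deleted exactly in the hot rounds. Outside the timers, a fuse of order $1$ is armed from the start and, by Step~1, one of order $k+1$ is armed from round $t^n_k+2$. This gives~(i). The other draw options in block $n$ are spent emitters, which completes~(iv).
\end{proof}

\subparagraph*{Instructions}
We now use blocks to operate on finite sets $P=\{x_1<x_2<\cdots\}$ of positive integers. There are two instructions, where $k,d\geq1$:
\[
\add(k,d):\ P\mapsto P\cup\{x_k+d\},\qquad
\keep(K):\ P\mapsto\{x_i\mid i\in K,\ i\leq|P|\}.
\]
The first one does nothing if $|P|<k$. Consider an initial set $P_0$ and an infinite sequence of instructions, and let $P_n$ be the result of the first $n$ of them. Assume that $|P_n|\leq N$ for all $n$. Let $\mathcal E_*=\{(2i-1,1)\mid 1\leq i\leq N\}$, and define the blocks, together with sets $Q_n$, as follows.
\[
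\begin{array}{l|l|l|l}
\text{block } n&\mathcal E_n&K_n&Q_n\\\hline
n=0&\mathcal E_*\cup\{(0,2x)\mid x\in P_0\}&\{1,\dots,N\}&P_0\\
\text{instruction $n$ is }\add(k,d)&\mathcal E_*\cup\{(2k-1,2d)\}&\{1,\dots,N\}&P_n\\
\text{instruction $n$ is }\keep(K)&\mathcal E_*&K&P_{n-1}
\end{array}
\]
In all cases, $P_n$ is the result of applying $\keep(K_n)$ to $Q_n$.

\begin{lemma}\label{lem:instr}
Let $Q_n=\{q_1<q_2<\cdots\}$. For $1\leq i\leq|Q_n|$, we have $t^n_{2i-1}=4q_i+n$ and $t^n_{2i}=4q_i+n+2$. For $k>2|Q_n|$, we have $t^n_k=\infty$.
\end{lemma}
\begin{proof}
These values are the ones obtained if the hot rounds of block $n$ are the numbers $4x+n+j$ with $x\in Q_n$ and $0\leq j\leq3$. By uniqueness, it suffices to check that they give back this set of rounds through (H1) and (H2).

By induction on $n$, (H1) contributes the rounds with $j\in\{0,1\}$ for all $x\in P_{n-1}$, and nothing if $n=0$. The emitters outside $\mathcal E_*$ contribute the rounds with $j\in\{0,1\}$ for all $x\in P_0$ if $n=0$, and for $x=q_k+d$ if the instruction is $\add(k,d)$ and $q_k$ exists. In the latter case, $q_k$ is also the $k$-th element of $P_{n-1}$, because the added element is larger. So we obtain $j\in\{0,1\}$ exactly for the elements of $Q_n$. Finally, $\mathcal E_*$ contributes $j\in\{2,3\}$ for those same elements.
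\end{proof}

\begin{example}
Let $P_0=\{1\}$. Two emitters of block $0$ make rounds $4,5$ and $6,7$ hot. Gate~$1$ burns in round $4$, and tail~$1$ in round $6$. In rounds $5$ and $6$, player~$2$ is thus in the second situation of Example~\ref{ex:ranges}, and these rounds are hot for block~$1$. The pulse has been passed on, one round later.
\end{example}

\section{Undecidability}

It remains to simulate a counter machine by repeating a fixed list of instructions. Instructions can let small elements influence large ones, but not conversely. We therefore use machines that only ever test their first counter.

\subparagraph*{Transfer machines}
A \emph{transfer machine} has states $1,\dots,m$, an initial state $v_{\mathrm{init}}$, a non-increasing function $a$ from states to $\mathbb N$, and two successor functions $\mathit{nz}$ and $z$, the latter defined on all states but $m$. It starts in $(v_{\mathrm{init}},1,0)$, and moves by
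\[
(v,X,Y)\to(\mathit{nz}(v),\,X-1,\,Y+a(v))\ \text{ if }X>0,\qquad
(v,0,Y)\to(z(v),Y,0)\ \text{ if }v\neq m.
\]
It halts when it reaches a configuration $(m,0,Y)$.

Halting is $\Sigma^0_1$-hard, by Minsky's encoding~\cite{Min67} of two counters $c_1,c_2$ as $X=2^{c_1}3^{c_2}$. Indeed, consider a phase that starts with $Y=0$, empties $X$, and ends with a $z$-move. For $k\in\{2,3\}$, an $\mathit{nz}$-loop with $a=k$ multiplies $X$ by $k$. An $\mathit{nz}$-cycle of $k$ states with $a=1$ preserves $X$, and lets $z$ branch on $X\bmod k$. The same cycle, with $a=1$ on one state and $a=0$ on the others, divides a multiple of $k$ by $k$. The halting instruction is an $\mathit{nz}$-loop with $a=0$. We number the states by non-increasing $a$, with this one last.

\begin{lemma}\label{lem:program}
From a transfer machine, one can compute a set $P_0$, a bound $N$, and a list of instructions that begins with an $\add$ and contains a distinguished $\add$, such that the following holds when the list is repeated forever from $P_0$.
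\begin{enumerate}[(i)]
\item All sets have at most $N$ elements.
\item If the machine halts, the set is eventually empty forever. Otherwise it is never empty.
\item The distinguished instruction produces a set of size $N$ at least once iff the machine halts.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=12m$, $\ell=r^2$, $b=8r^2$ and $N=32m+3$. For $1\leq e\leq r$, a set $\{c,s,x,y\}$ \emph{encodes} $(e,X,Y)$ if
\[
s=c+\ell+e,\qquad x=c+b(X+1),\qquad y=x+b(Y+1).
\]
We represent the configuration $(v,X,Y)$ by $(10m+v,X,Y)$, and let $P_0$ encode the initial one with $c=1$. The list has two parts.

\medskip\noindent\textbf{The test.}
For $e\leq11m$, the first part turns $(e,X,Y)$ into $(e,X-1,Y)$ if $X>0$, and into $(e+m,Y,0)$ if $X=0$. Its instructions and their results, in increasing order, are shown below. We use $s+m<c+b$ and $y\geq c+2b$. Moreover, $x=c+b$ if $X=0$, and $x\geq c+2b$ otherwise. A prime denotes addition of $b$.
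\[
\begin{array}{l|l|l}
&X>0&X=0\\\hline
\add(4,b),\ \add(2,b),\ \add(2,b+m)&c,s,s',s'+m,x,y,y'&c,s,c',s',s'+m,y,y'\\
\keep(\{1,2,3,5,6,7\})&c,s,s',x,y,y'&c,s,c',s'+m,y,y'\\
\add(1,b)&c,s,c',s',x,y,y'&c,s,c',s'+m,y,y'\\
\keep(\{3,4,5,6\})&c',s',x,y&c',s'+m,y,y'
\end{array}
\]
The last row encodes the announced triples.

\medskip\noindent\textbf{The update.}
Let $I=\{10m+1,\dots,12m\}$. Define $f$ and $g$ on $I$ by
\begin{align*}
f(10m+v)&=10m+\mathit{nz}(v),&g(10m+v)&=a(v),\\
f(11m+v)&=10m+z(v)\ \text{ for }v<m,\qquad f(12m)=1,&g(11m+v)&=0.
\end{align*}
Then $g$ is non-increasing and $1\leq f\leq r$. Let $h(i)=5r^2-ri$, which lies in $[4r^2,5r^2)$ for $i\in I$. The second part turns $(e,X,Y)$ into $(f(e),X,Y+g(e))$ if $e\in I$, and into the empty set if $e\leq m+1$. It first performs, in this order:
\begin{enumerate}[(1)]
\item $\add(4,h(i)+b\,g(i))$ for all $i\in I$;
\item $\add(3,h(i))$ for all $i\in I$;
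\item $\add(2,j)$ for $1\leq j\leq r$;
\item $\add(1,\ell+j)$ for $1\leq j\leq r$;
\item $\add(1,h(i))$ and $\add(1,h(i)+\ell+f(i))$ for all $i\in I$.
\end{enumerate}
The last of these is the distinguished instruction. When they are used, ranks $4,3,2,1$ still designate $y,x,s,c$. Items (3) and (4), together with $s$, produce the integer interval $[c+\ell+1,\,c+\ell+e+r]$, which has $e+r$ elements and lies below $c+4r^2$. In increasing order, the resulting set consists of $c$, this interval, and then
\[
\{c+h(i)\}_{i\in I},\quad
\{c+h(i)+\ell+f(i)\}_{i\in I},\quad
x,\quad
\{x+h(i)\}_{i\in I},\quad
y,\quad
\{y+h(i)+b\,g(i)\}_{i\in I}.
\]
Indeed, the first family lies in $[c+4r^2,c+5r^2)$, the second in $(c+5r^2,c+7r^2)$, and the third in $(x,x+b)$. Each of the four families is strictly decreasing in $i$. So it has $2m$ elements, and the one with index $i$ is its $(r+1-i)$-th smallest. The whole set has $e+20m+3$ elements.

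If $e\in I$, the element of index $e$ in the first family has rank $1+(e+r)+(r+1-e)=2r+2$, which does not depend on $e$. The same cancellation occurs in the other families. We end the list with
\[
\keep(\{2r+2,\ 2r+2m+2,\ 2r+4m+3,\ 2r+6m+4\}).
\]
For $e\in I$, this keeps the element of index $e$ of each family, and these four numbers encode $(f(e),X,Y+g(e))$. For $e\leq m+1$, there are at most $21m+4<2r+2$ elements, so nothing is kept.

\medskip\noindent\textbf{Proof of (i)--(iii):}
One execution of the list simulates one move of the machine. From a halting configuration, the test produces $e=12m$, and the update produces $e=1$. The next execution then produces the empty set, which no instruction changes. This proves~(ii). The test never has more than seven elements. The update has at most $e+20m+3\leq N$, with equality after the distinguished instruction iff $e=12m$. This proves (i) and~(iii).
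\end{proof}

\begin{theorem}[Undecidability of iterated admissibility]\label{thm:main}
For two-player turn-based games with terminal payoffs in $\{-1,0,1\}$:
\begin{enumerate}[(i)]
\item deciding whether $\Gamma^{t+1}=\Gamma^t$ for some finite $t$ is $\Sigma^0_1$-complete;
\item deciding whether a given memoryless strategy is iteratively admissible is $\Pi^0_1$-complete;
\item deciding whether the play of some iteratively admissible profile visits a given vertex is $\Sigma^0_1$-hard. Hence model checking under admissibility is undecidable, even for invariants.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Upper bounds:}
We argue as in~\cite{Ber07}. A strategy can be viewed as a set of histories, and the payoff of a pair of strategies is MSO-definable in the tree of histories. By induction, an MSO formula defining $\Gamma^t_p$ can be computed from $t$. So, for each $t$, we can decide whether $\Gamma^{t+1}=\Gamma^t$, and whether a given memoryless strategy belongs to $\Gamma^t_p$.

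\medskip\noindent\textbf{The reduction:}
Given a transfer machine, take the list of Lemma~\ref{lem:program}. If its length is odd, append $\keep(\{1,\dots,N\})$, which has no effect. Build the blocks as in Lemma~\ref{lem:instr}. From block $1$ on, they repeat periodically, together with their owners. The tree is therefore the unfolding of a computable finite game, made of block $0$ followed by one cycle of blocks. By Lemma~\ref{lem:timing}, $\Gamma^\omega=\Gamma(C_\omega)$, where $C_\omega=\bigcup_tC_t$ is a pruning because it contains no permanent edge.

\medskip\noindent\textbf{Proof of (i):}
If the machine does not halt, no $Q_n$ is empty. So a fuse of block $n$ burns in the finite round $t^n_1\geq n$, for every $n$. Each such deletion removes a strategy, and the elimination never stops. If the machine halts, then $Q_n=\emptyset$ for all large $n$, and Lemmas~\ref{lem:timing} and~\ref{lem:instr} show that nothing is deleted in these blocks. Hence $C_\omega$ is finite, and the elimination stops.

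\medskip\noindent\textbf{Proof of (ii):}
Let $p$ own the block of the distinguished instruction. Consider a memoryless strategy of $\bar p$ that passes at the root of the fuse of tail $N$ in this block, and selects permanent edges everywhere else. It always passes on the spine, so it uses this pass edge in every repetition of the cycle. In block $n$, that edge is deleted iff $t^n_{2N-1}$ is finite, i.e., iff $|Q_n|=N$. By Lemma~\ref{lem:program}(iii), the strategy survives iff the machine does not halt.

\medskip\noindent\textbf{Proof of (iii):}
Take the first vertex of the leaf attached to gate $1$ in the first block of the cycle. Spine edges are permanent. So this vertex is visited by a play of $\game_{C_\omega}$ iff the gate never burns in some repetition, i.e., iff $Q_n=\emptyset$ for one of the corresponding $n$. By Lemma~\ref{lem:program}(ii), this holds iff the machine halts.
\end{proof}

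The games of the reduction can be expressed in the usual quantitative models.

\begin{corollary}\label{cor:ext}
The three problems of Theorem~\ref{thm:main} are undecidable for two-player turn-based games in each of the following settings:
\begin{enumerate}[(i)]
\item the edges of the graph have weights in $\{-1,0,1\}$, and payoffs are given by any one of the measures $\mathsf{Inf}$, $\mathsf{Sup}$, $\mathsf{LimInf}$, $\mathsf{LimSup}$ and mean-payoff;
\item the game is stochastic, and each player maximises the probability of reaching his target;
\item the game is as in Theorem~\ref{thm:main} or as in~(ii), and strategies dominated by mixed strategies are eliminated too.
\end{enumerate}
\end{corollary}
\begin{proof}
For~(i), give each terminal vertex a loop weighted by its payoffs, and give all other edges weight $-1$. For the last four measures, no payoff changes. For $\mathsf{Inf}$, use weight $1$ instead of $-1$. This changes only the payoff of the spine, on which Lemmas~\ref{lem:local} and~\ref{lem:timing} do not depend.

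For~(ii), replace a terminal vertex with payoffs $(a_1,a_2)$ by a chance move that reaches the target of each player $p$ with probability $(a_p+1)/2$, independently for the two players. Every profile then gives $p$ the probability $(u_p+1)/2$, so dominance is unchanged.

For~(iii), each $\Gamma^t$ in the reduction is given by a pruning. By Lemma~\ref{lem:mixed} and induction on $t$, the same strategies are eliminated in every round.
\end{proof}

We end with two variants of the problem.

\begin{remark}
Continuing the elimination transfinitely does not help, because nothing is dominated in $\Gamma^\omega$ in our games. Indeed, thanks to the shields, the ranges at a history depend on finitely many edges. A strategy beaten in $\game_{C_\omega}$ would thus already be beaten in some $\game_{C_t}$.

The winning coalition problem of~\cite{BRS14} asks for an iteratively admissible profile in which prescribed players win or lose. It is undecidable for three players with three payoffs. It suffices to add a player who owns no vertex, and who wins exactly at the terminal vertices of the leaf used for Theorem~\ref{thm:main}(iii). We leave open this particular problem for two players with three payoffs, as well as the exact degree of problem~(iii).
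\end{remark}

\end{document}
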